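\documentclass{amsart}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tria}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Taylor--Hood Elements on Hybrid Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove inf-sup stability of the Taylor--Hood element of any order on three-dimensional meshes that combine tetrahedra, prisms, pyramids and hexahedra. Away from the boundary the cells need not be close to affine. The proof builds a Fortin operator from tangential edge fields, whose sum has a pointwise sign when multiplied by the pressure gradient. It covers the Nigam--Phillips pyramids, the 14-node pyramid and, under a further mesh condition, the higher-order versions of the latter. We also show that attaching layers of prisms and hexahedra to a wall preserves stability, uniformly in the number of layers and in their aspect ratio.
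\end{abstract}

\maketitle

\section{Introduction}

Meshes for three-dimensional flow problems often contain several types of cells. Thin prisms or hexahedra resolve the boundary layer at a wall, tetrahedra or hexahedra fill the interior, and pyramids connect quadrilateral faces to triangular ones. The Taylor--Hood element is defined on all these cells. It pairs continuous velocities of degree $k\geq 2$ with continuous pressures of degree $k-1$. Its use for the Stokes equations rests on the discrete inf-sup condition.

On simplicial meshes this condition is well understood \cite{BP79,Ver84,Bof97}, and local Fortin operators are available, see \cite{DST22,ET26} and the references therein. Much less is known for the other cells. The proofs for hexahedra in \cite{Ste90,Zul22} are restricted to parallelepipeds, since they need a Gauss--Lobatto rule to be exact. The isogeometric theory in \cite{BS13} needs a fixed number of smoothly parametrized patches. Meshes with all four cell types were considered for $k=2$ by Wieners \cite{Wie03}, who stated a cellwise coercivity estimate. As Zulehner points out in \cite[Sec.~2]{Zul22}, the proof there treats the reference cells only. To our knowledge, stability on meshes with non-affine prisms and pyramids has remained open, even for $k=2$.

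Thin cells cause a second difficulty. For discontinuous pressures, three-dimensional boundary layer meshes are analyzed in \cite{TS03}. For the Taylor--Hood element, Barrenechea and Wachtel \cite{BW20} prove stability for $k=2$ on certain affine anisotropic meshes in 2D. In the preprint version of their paper they conjecture that the constant is not affected by repeated refinement of the thin cells in an edge patch. We are not aware of a stability result for Taylor--Hood elements on three-dimensional prismatic layers.

This paper addresses both problems. We prove stability for all $k\geq 2$ on shape regular hybrid meshes, under a condition that involves only the cells at the boundary. All other cells may be strongly non-affine and may have warped faces. We then prove that any number of arbitrarily thin layers of non-affine prisms and hexahedra can be attached to a stable mesh, with a uniform bound on the loss in the inf-sup constant.

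Our test functions are edge bubbles, multiplied by the edge vector and by the derivative of the pressure along the edge. Such functions are a standard tool on simplices, see \cite{Bof97,GO18}. In \cite{MSW13,DST22} tangential edge bubbles serve to correct the divergence in a Fortin operator, and we use them for the same purpose. On a non-affine cell the product of a single edge field with the pressure gradient has no sign. However, suitable sums of edge fields give pointwise sums of squares on all four cell types. On hexahedra these sums resemble the nodal test functions in \cite{Zul22}, but no quadrature rule is needed to evaluate them.

There are two common families of shape functions on pyramids. The spaces of Nigam and Phillips \cite{NP12} contain our edge fields. The smaller spaces of Bergot, Cohen and Durufl\'e \cite{BCD10}, which include the 14-node pyramid, do not. For them we add a bubble function and estimate its effect. For $k=2$ this works on every interior pyramid. For $k\geq 3$ we need either a bound on the distortion of the pyramids or a combinatorial condition, and we leave the remaining case open. We do not claim that our condition at the boundary is the weakest possible, and our constants depend on $k$.

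Section~\ref{sec:hybrid} treats shape regular meshes. After the notation in Section~\ref{sec:setup} we study the edge fields in Section~\ref{sec:edge} and assemble them in Section~\ref{sec:coercive}. The Fortin operator and the inf-sup condition follow in Section~\ref{sec:fortin}. Section~\ref{sec:reduced} deals with the smaller pyramid spaces, and Section~\ref{sec:layers} with anisotropic layers.

\section{Stability on shape regular meshes}\label{sec:hybrid}

In this section we construct a Fortin operator for the Taylor--Hood element of order $k\geq 2$ on hybrid meshes.

\subsection{Cells, meshes and spaces}\label{sec:setup}

The reference tetrahedron, prism and cube are products of one, two and three simplices. We call them \emph{product cells}. On a product cell $\hat K$ let $S_k(\hat K)$ be the space of polynomials of degree at most $k$ in the variables of each factor.

The reference pyramid is $\hat K=\{(s\xi,s\eta,s)\colon \xi,\eta,s\in[0,1]\}$, with apex at $s=0$ and base at $s=1$. We write functions on it in the coordinates $(\xi,\eta,s)$, and subscripts $\xi,\eta,s$ denote partial derivatives. Let $\Q_m$ be the space of polynomials of degree at most $m$ in each of $\xi$ and $\eta$. The pyramid spaces of \cite{NP12} and \cite{BCD10} are, respectively,
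\begin{align*}
S_k(\hat K)&\coloneqq\Bigl\{u\in\R+\sum_{m=1}^k s^m\Q_k\colon u \text{ is of degree at most $k$ on each triangular face}\Bigr\},\\
S_k^-(\hat K)&\coloneqq\sum_{m=0}^k s^m\Q_m\subset S_k(\hat K).
\end{align*}
They coincide for $k=1$. We use $S_k$ in this section and $S_k^-$ in Section~\ref{sec:reduced}. All these spaces consist of Lipschitz functions. Their traces on $\partial\hat K$ are exactly the continuous functions that are polynomials of degree at most $k$ on the triangular faces and of degree at most $k$ in each variable on the square faces \cite{NP12,BCD10}.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let $\tria$ be a conforming partition of $\overline\Omega$ into cells $K=F_K(\hat K)$ of diameter $h_K$. Here $F_K\in S_1(\hat K)^3$ is injective, and conforming means that two cells meet in a common vertex, edge or face, or not at all. We assume \emph{shape regularity}: for some $\sigma\geq1$,
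\begin{equation}\label{eq:shape}
\abs{DF_K}\leq\sigma h_K\quad\text{and}\quad\abs{(DF_K)^{-1}}\leq\sigma h_K^{-1}\qquad\text{for all }K\in\tria.
\end{equation}
A cell is \emph{affine} if $F_K$ is affine, which is always true for tetrahedra. The symbols $\lesssim$, $\gtrsim$ and $\eqsim$ hide constants that depend only on $k$ and $\sigma$. By \eqref{eq:shape} the edges of $K$ have length $\eqsim h_K$ and its solid angles are bounded from below. Hence a bounded number of cells meet at each vertex, and their diameters are comparable. Let $h$ be the function with $h|_K=h_K$.

The Taylor--Hood spaces are
\begin{align*}
V_h&\coloneqq\{v\in H^1_0(\Omega)^3\colon v\circ F_K\in S_k(\hat K)^3\text{ for all }K\in\tria\},\\
Q_h&\coloneqq\{q\in C(\overline\Omega)\cap L^2_0(\Omega)\colon q\circ F_K\in S_{k-1}(\hat K)\text{ for all }K\in\tria\},
\end{align*}
where $L^2_0(\Omega)$ consists of the functions with mean zero. With the scalar product $\skp\cdot\cdot$ and the norm $\norm\cdot$ of $L^2(\Omega)$, the discrete inf-sup constant is
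\[
\beta(\tria)\coloneqq\inf_{q\in Q_h\setminus\{0\}}\ \sup_{v\in V_h\setminus\{0\}}\frac{\skp{\dive v}{q}}{\norm{\nabla v}\,\norm{q}}.
\]
The corresponding constant for $H^1_0(\Omega)^3$ and $L^2_0(\Omega)$ is denoted by $\beta(\Omega)>0$.

We identify functions on $K$ with their pullbacks to $\hat K$. The symbol $\nabla$ is the gradient in $K$, and $\hat\nabla$ is the gradient in $\hat K$. Setting $\abs{q}_K\coloneqq\norm{\hat\nabla q}_{L^2(\hat K)}$ we have
\begin{equation}\label{eq:scaling}
\abs{\det DF_K}\eqsim h_K^3\quad\text{and}\quad h_K^3\abs{q}_K^2\eqsim\norm{h\nabla q}_{L^2(K)}^2.
\end{equation}
On a finite-dimensional space, a seminorm that vanishes on the kernel of a second one is bounded by a multiple of it. We apply this on reference cells and refer to it as \emph{norm equivalence}.

Already for tetrahedra stability requires a condition at the boundary. We call an edge contained in $\partial\Omega$ a \emph{wall edge}.

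\begin{assumption}\label{ass:wall}
One of the following two conditions holds.
\begin{itemize}
\item[(W1)] Each cell with a wall edge has a vertex in $\Omega$, and it is affine or a pyramid with base in $\partial\Omega$.
\item[(W2)] Each cell that meets $\partial\Omega$ is a prism or a hexahedron, and meets $\partial\Omega$ in exactly one face. For a prism this face is a triangle.
\end{itemize}
\end{assumption}

Condition (W2) says that the mesh has one layer of cells along the boundary. It puts no restriction on their shape beyond \eqref{eq:shape}. In (W1) nearly affine cells are admissible as well, see Remark~\ref{rem:near}.

\subsection{Tangential edge fields}\label{sec:edge}

Let $e=[i,j]$ be an edge of a cell $K$. We set $t_e\coloneqq j-i$ and denote by $\partial_e$ the derivative on $\hat K$ along the corresponding reference edge vector. The chain rule gives
\begin{equation}\label{eq:chain}
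\partial_e q=\partial_eF_K\cdot\nabla q.
\end{equation}
We now define an edge bubble $\psi_e$ on $K$ and group parallel reference edges into \emph{classes}. Throughout, $b(t)\coloneqq t(1-t)$.

On a product cell, $e$ is the product of an edge of one factor with a vertex $a$ of the product of the other factors. Let $\lambda,\lambda'$ be the two barycentric coordinates that belong to the edge of this factor. Let $\phi_a$ be the multilinear nodal function of $a$ in the other factors, with $\phi_a=1$ on a tetrahedron. The edges that differ only in $a$ form a class $c$. We orient them alike and set
\[
\psi_e\coloneqq\lambda\lambda'\phi_a,\qquad\psi_c\coloneqq\lambda\lambda',\qquad\partial_c\coloneqq\partial_e.
\]

On a pyramid we have $F_K=x_0+sY(\xi,\eta)$ with the apex $x_0$ and $Y\in\Q_1^3$. The two base edges in $\eta=0$ and $\eta=1$ form a class $c$. Their bubbles are $\psi_c(1-\eta)$ and $\psi_c\eta$, where
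\[
\psi_c\coloneqq s^2b(\xi)\quad\text{and}\quad\partial_c\coloneqq\partial_e=s^{-1}\partial_\xi.
\]
The other two base edges form a second class, with $\xi$ and $\eta$ exchanged. The four \emph{lateral} edges belong to no class. Let $e$ lead from the apex to the base vertex $a=(\xi_a,\eta_a)\in\{0,1\}^2$, and let $\phi_a\in\Q_1$ be the nodal function of $a$. Then
\[
\psi_e\coloneqq b(s)\phi_a,\qquad t_e=Y(a),\qquad\partial_e=\partial_s+s^{-1}\bigl((\xi_a-\xi)\partial_\xi+(\eta_a-\eta)\partial_\eta\bigr).
\]

For $q\in Q_h$ we define the \emph{tangential edge field}
\[
B_eq\coloneqq\psi_e\,(\partial_eq)\,t_e
\]
on the cells that contain $e$, and extend it by zero. It does not depend on the orientation of $e$.

\begin{lemma}[Conformity]\label{lem:conform}
The field $B_eq$ is continuous, belongs to $S_k(\hat K)^3$ on each cell, and satisfies $\norm{B_eq}_{L^2(K)}\lesssim h_K^{5/2}\abs{q}_K$. If $e$ is not a wall edge, then $B_eq\in V_h$.
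\end{lemma}

\begin{proof}
On every cell type $\psi_e$ vanishes on the faces that do not contain $e$. On a triangular face containing $e$ it is the product of the two barycentric coordinates of $e$. On a square face with coordinates $(x,y)$ and $e=\{y=0\}$ it equals $b(x)(1-y)$. On a face containing $e$ the derivative $\partial_eq$ is tangential. So the trace of $B_eq$ on a face is determined by the face and by the trace of $q$, and it has degree $k$. This shows continuity. It also shows that $B_eq$ vanishes on $\partial\Omega$ unless $e$ is a wall edge.

On a product cell $\psi_e\partial_eq$ has degree at most $2+(k-2)$ in the factor that contains the edge, and at most $1+(k-1)$ in the others. On a pyramid $q\in\R+\sum_{m=1}^{k-1}s^m\Q_{k-1}$, and the formulas above give $\psi_e\partial_eq\in\sum_{m=1}^ks^m\Q_k$. Since the traces have the right degree, $\psi_e\partial_eq\in S_k(\hat K)$. The bound follows from $\abs{t_e}\leq h_K$, norm equivalence and \eqref{eq:scaling}.
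\end{proof}

On a non-affine cell $t_e$ differs from $\partial_eF_K$, so that $B_eq\cdot\nabla q$ may change sign. The next lemma shows that this defect cancels in sums.

\begin{lemma}[Sums of squares]\label{lem:squares}
Let $q\in Q_h$ and $K\in\tria$. The following identities hold pointwise on $K$.
\begin{enumerate}
\item[(a)] For each class $c$ we have $\sum_{e\in c}B_eq=\psi_c(\partial_cq)\,\partial_cF_K$ and
\[
\sum_{e\in c}B_eq\cdot\nabla q=\psi_c(\partial_cq)^2.
\]
\item[(b)] If $K$ is a pyramid, then
\[
\sum_{e\text{ lateral}}B_eq\cdot\nabla q=\frac{1-s}{s}\bigl((sq_s)^2+b(\xi)q_\xi^2+b(\eta)q_\eta^2\bigr).
\]
\item[(c)] If $K$ is affine, then $B_eq\cdot\nabla q=\psi_e(\partial_eq)^2$ for each edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a product cell $\partial_cF_K$ is constant in the factor that contains the edge and multilinear in the others. It equals $t_e$ on each $e\in c$. Thus $\sum_{e\in c}\psi_et_e=\psi_c\partial_cF_K$. The same holds for the base classes of a pyramid, where $\partial_cF_K$ is $Y_\xi$ or $Y_\eta$. Now (a) follows from \eqref{eq:chain}.

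Since $Y$ is bilinear, we have $\sum_a\phi_aY(a)=Y$ as well as
\[
\sum_a\phi_a(\xi_a-\xi)Y(a)=b(\xi)Y_\xi,\qquad\sum_a\phi_a(\eta_a-\eta)Y(a)=b(\eta)Y_\eta.
\]
Therefore
\[
\sum_{e\text{ lateral}}B_eq=(1-s)\bigl(sq_sY+b(\xi)q_\xi Y_\xi+b(\eta)q_\eta Y_\eta\bigr).
\]
This gives (b), because the chain rule yields
\begin{equation}\label{eq:chainpyr}
Y\cdot\nabla q=q_s,\qquad sY_\xi\cdot\nabla q=q_\xi,\qquad sY_\eta\cdot\nabla q=q_\eta.
\end{equation}
Finally, on an affine cell $t_e=\partial_eF_K$, and (c) follows from \eqref{eq:chain}.
\end{proof}

\subsection{A coercive test function}\label{sec:coercive}

We assemble the edge fields into one velocity that controls the pressure gradient on every cell.

\begin{proposition}[Coercivity]\label{pro:coercive}
Under Assumption~\ref{ass:wall} there is a linear map $B\colon Q_h\to V_h$ such that for all $q\in Q_h$ and $K\in\tria$
\begin{equation}\label{eq:coercive}
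\int_KBq\cdot\nabla q\dd x\gtrsim h_K^3\abs{q}_K^2\quad\text{and}\quad\norm{Bq}_{L^2(K)}\lesssim h_K^{5/2}\abs{q}_K.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Case (W1).} Let $B$ be the sum of all $B_e$ for which $e$ is not a wall edge. Lemma~\ref{lem:conform} shows $Bq\in V_h$ and the second estimate. For the first one there are three types of cells.

If $K$ has no wall edge, all its edges occur in the sum, and we apply Lemma~\ref{lem:squares}(a) and (b). If $K$ is a pyramid with base in $\partial\Omega$, then its apex lies in $\Omega$. Exactly the lateral edges occur, and we apply (b). Otherwise $K$ is affine and has a vertex in $\Omega$. All edges at this vertex occur, their directions span $\R^3$, and we apply (c).

In each case $Bq\cdot\nabla q$ is a nonnegative function on $\hat K$, given by one of finitely many expressions that do not involve $F_K$. It vanishes identically only if $q$ is constant on $K$. Norm equivalence and \eqref{eq:scaling} prove the claim.

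\emph{Case (W2).} On the cells that do not meet $\partial\Omega$ we set $Bq\coloneqq\sum_eB_eq$, and \eqref{eq:coercive} holds as before. Any other cell has coordinates $(y,z)\in\hat f\times[0,1]$, where $\hat f$ is a triangle or a square and $K\cap\partial\Omega=\{z=0\}$. Let $c_z$ be the class of the edges in direction $z$, and let $q^1(y,z)\coloneqq q(y,1)$. With a constant $M\geq1$ we set
\[
Bq\coloneqq z\sum_{c\neq c_z}\psi_c(\partial_cq^1)\,\partial_cF_K+M\sum_{e\in c_z}B_eq\qquad\text{on }K.
\]
The first term has degree at most $2\leq k$ in $z$, and degree at most $k$ in the other factors as in Lemma~\ref{lem:conform}. Hence $Bq\in S_k(\hat K)^3$.

The field vanishes at $z=0$. By Lemma~\ref{lem:squares}(a) it equals $\sum_eB_eq$ at $z=1$. Each of the remaining faces of $K$ is shared with another cell that meets $\partial\Omega$ and has the same coordinate $z$ on this face. Only the edges of the face contribute to the trace there, so the trace is the same from both sides. Thus $Bq\in V_h$.

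By \eqref{eq:chain} and Lemma~\ref{lem:squares}(a),
\[
Bq\cdot\nabla q=z\sum_{c\neq c_z}\psi_c(\partial_cq^1)^2+z\sum_{c\neq c_z}\psi_c(\partial_cq^1)\,\partial_c(q-q^1)+Mb(z)(\partial_zq)^2.
\]
Norm equivalence gives $\abs{q-q^1}_K\lesssim Z\coloneqq\norm{\partial_zq}_{L^2(\hat K)}$, and then
\[
\int_KBq\cdot\nabla q\dd x\geq h_K^3\bigl(C_1\abs{q^1}_K^2-C_2\abs{q^1}_KZ+C_1MZ^2\bigr)
\]
with positive constants $C_1,C_2$ that depend only on $k$ and $\sigma$. For $M\coloneqq1+C_2^2/C_1^2$ the right-hand side is $\gtrsim h_K^3(\abs{q^1}_K^2+Z^2)\gtrsim h_K^3\abs{q}_K^2$. The second estimate in \eqref{eq:coercive} follows by scaling.
\end{proof}

\begin{remark}[Nearly affine cells]\label{rem:near}
In (W1) it suffices that $\abs{DF_K-A_K}\leq\delta h_K$ for a constant matrix $A_K$, where $\delta>0$ depends only on $k$ and $\sigma$. Indeed, $t_e$ is the mean of $\partial_eF_K$ along $e$, so that $\abs{t_e\cdot\nabla q-\partial_eq}\lesssim\delta\abs{\hat\nabla q}$. Hence the integral in \eqref{eq:coercive} differs from the one obtained with Lemma~\ref{lem:squares}(c) by $\lesssim\delta h_K^3\abs{q}_K^2$.
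\end{remark}

\subsection{Fortin operator and inf-sup condition}\label{sec:fortin}

We combine a quasi-interpolation operator $\Pi_1$ with a divergence correction $\Pi_2$ that takes values in the range of $B$.

For $u\in H^1_0(\Omega)^3$ let $u_K$ be the mean of $u$ over $\hat K$. Let $\Pi_1u$ be the continuous function of degree one that vanishes at the boundary vertices and equals $u_{K(a)}$ at each interior vertex $a$, where $K(a)$ is a fixed cell containing $a$. This operator of Cl\'ement type satisfies
\begin{equation}\label{eq:clement}
\norm{h^{-1}(u-\Pi_1u)}+\norm{\nabla\Pi_1u}\lesssim\norm{\nabla u}.
\end{equation}
We recall the argument. By the trace and Poincar\'e inequalities on the reference cells, $\abs{u_K-u_{K'}}\lesssim h_K^{-1/2}\norm{\nabla u}_{L^2(K\cup K')}$ if $K$ and $K'$ share a face. Likewise $\abs{u_K}\lesssim h_K^{-1/2}\norm{\nabla u}_{L^2(K)}$ if $K$ has a face in $\partial\Omega$. Since $\Omega$ is Lipschitz, the cells at a vertex are connected through faces, and at a boundary vertex one of them has a face in $\partial\Omega$. So the vertex values of $\Pi_1u$ on $K$ differ from $u_K$ by $\lesssim h_K^{-1/2}\norm{\nabla u}_{L^2(\omega_K)}$, where $\omega_K$ is the union of the cells that meet $K$. This implies \eqref{eq:clement}.

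By \eqref{eq:coercive} and \eqref{eq:scaling} we have for all $p\in Q_h$
\begin{equation}\label{eq:global}
\skp{Bp}{\nabla p}\gtrsim\norm{h\nabla p}^2\quad\text{and}\quad\norm{h^{-1}Bp}\lesssim\norm{h\nabla p}.
\end{equation}
Hence for each $w\in L^2(\Omega)^3$ there is a unique $p\in Q_h$ with
\begin{equation}\label{eq:pi2}
\skp{Bp}{\nabla q}=\skp{w}{\nabla q}\qquad\text{for all }q\in Q_h.
\end{equation}
We set $\Pi_2w\coloneqq Bp$ and $\Pi\coloneqq\Pi_1+\Pi_2(\mathrm{id}-\Pi_1)$.

\begin{theorem}[Hybrid meshes]\label{thm:main}
Let $k\geq2$ and let $\tria$ satisfy \eqref{eq:shape} and Assumption~\ref{ass:wall}. Then the linear operator $\Pi\colon H^1_0(\Omega)^3\to V_h$ has the following properties.
\begin{enumerate}
\item[(a)] \emph{(Divergence)} $\skp{\dive\Pi u}{q}=\skp{\dive u}{q}$ for all $u\in H^1_0(\Omega)^3$ and $q\in Q_h$.
\item[(b)] \emph{(Stability)} $\norm{h^{-1}(u-\Pi u)}+\norm{\nabla\Pi u}\lesssim\norm{\nabla u}$ for all $u\in H^1_0(\Omega)^3$.
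\end{enumerate}
In particular, $\beta(\tria)\gtrsim\beta(\Omega)$.
\end{theorem}

\begin{proof}
Let $w\coloneqq u-\Pi_1u$, so that $u-\Pi u=w-\Pi_2w$. Property (a) follows from \eqref{eq:pi2} by integration by parts. Choosing $q=p$ in \eqref{eq:pi2} and using \eqref{eq:global} gives $\norm{h\nabla p}\lesssim\norm{h^{-1}w}$. With an inverse estimate we obtain
\[
\norm{\nabla\Pi_2w}\lesssim\norm{h^{-1}\Pi_2w}\lesssim\norm{h^{-1}w}.
\]
Together with \eqref{eq:clement} this proves (b). Finally, testing $q\in Q_h$ with $\Pi u$ in place of $u$ shows $\beta(\tria)\gtrsim\beta(\Omega)$.
\end{proof}

\section{Reduced pyramid spaces}\label{sec:reduced}

In this section we replace $S_k$ and $S_{k-1}$ on pyramids by $S_k^-$ and $S_{k-1}^-$, and keep the notation $V_h$, $Q_h$ and $\beta(\tria)$. For $k=2$ this gives the classical cells with 10, 18, 14 and 27 velocity nodes, and pressures defined by their vertex values.

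For a pyramid $K$ let $J\coloneqq\abs{\det(Y,Y_\xi,Y_\eta)}$, so that $\mathrm{d}x=s^2J\dd\xi\dd\eta\dd s$ and $J\eqsim h_K^3$. We define the \emph{distortion} by
\[
\kappa_K\coloneqq\max_aJ(a)\big/\min_aJ(a),
\]
where $a$ runs through the base vertices. Note that $J(a)$ is six times the volume of the tetrahedron spanned by the three edges at $a$. Affine pyramids have $\kappa_K=1$.

\begin{assumption}\label{ass:pyr}
Each pyramid with base in $\partial\Omega$ satisfies $\kappa_K\leq2$. If $k\geq3$, then in addition one of the following conditions holds.
\begin{itemize}
\item[(R1)] Each pyramid satisfies $\kappa_K\leq2$, and none of its lateral edges is a wall edge.
\item[(R2)] No lateral edge of a pyramid is an edge of a quadrilateral face of the mesh.
\end{itemize}
\end{assumption}

For $k=2$ and meshes with (W2) this assumption is void. Condition (R2) holds, for example, if each pyramid caps a quadrilateral face and its apex belongs only to tetrahedra and to other pyramids with the same apex.

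\subsection{Corrected lateral fields}

The fields of the lateral edges do not belong to $(S_k^-)^3$ in general. Let $L_0,L_1,\dots$ be the orthonormal Legendre polynomials on $[0,1]$. We define a linear operator $\Lambda$ on polynomials in $(\xi,\eta)$ by
\[
\Lambda1\coloneqq0,\qquad\Lambda\bigl(L_m(\xi)L_n(\eta)\bigr)\coloneqq\frac{L_m(\xi)L_n(\eta)}{\max\{m,n\}}\quad\text{for }(m,n)\neq(0,0).
\]
Applying it for each fixed $s$, we set
\[
Rq\coloneqq(1-s)\,b(\xi)b(\eta)\,(\Lambda q)_{\xi\eta}.
\]
On a pyramid in which $e$ is the lateral edge to the vertex $a$, let
\[
B_e^-q\coloneqq B_eq+\varepsilon_a(Rq)\,t_e\qquad\text{with }\varepsilon_a\coloneqq(\phi_a)_{\xi\eta}\in\{-1,1\}.
\]
In all other situations let $B_e^-q\coloneqq B_eq$.

\begin{lemma}[Conformity]\label{lem:conform2}
Lemma~\ref{lem:conform} holds for $B_e^-$ and the reduced spaces.
\end{lemma}

\begin{proof}
Since $Rq$ vanishes on $\partial K$, the traces are unchanged, and the bound follows from norm equivalence. It remains to show $B_e^-q\in(S_k^-)^3$ for $q=s^mg$ with $g\in\Q_m$ and $1\leq m\leq k-1$. For the base edge in $\eta=0$ we have $\psi_e\partial_eq=s^{m+1}b(\xi)(1-\eta)g_\xi\in s^{m+1}\Q_{m+1}$. The other base edges are analogous.

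For a lateral edge we may assume $a=(0,0)$ after reflections of the square. Using $\xi\eta\phi_a=b(\xi)b(\eta)$ we find $\psi_e\partial_eq+Rq=(1-s)s^mG$ with
\begin{equation}\label{eq:factor}
G=\frac{\phi_a}{m}(m-\xi\partial_\xi)(m-\eta\partial_\eta)g+b(\xi)b(\eta)\Bigl(\Lambda g-\frac gm\Bigr)_{\xi\eta}.
\end{equation}
Both $(m-\xi\partial_\xi)(m-\eta\partial_\eta)g$ and $\Lambda g-g/m$ belong to $\Q_{m-1}$. Hence $G\in\Q_m$ and $(1-s)s^mG\in S_k^-$.
\end{proof}

Below, integrals without a domain are taken over $(\xi,\eta)\in[0,1]^2$.

\begin{lemma}[Lateral sum]\label{lem:lateral}
On each pyramid $K$ the function $J$ is bilinear, and
\begin{equation}\label{eq:lateral}
\sum_{e\text{ lateral}}\int_KB_e^-q\cdot\nabla q\dd x=\int_0^1b(s)\,E_J(q,sq_s)\dd s,
\end{equation}
where
\begin{align*}
E_J(g,w)\coloneqq{}&\int J\bigl(w^2+b(\xi)g_\xi^2+b(\eta)g_\eta^2\bigr)\\
&+\int b(\xi)b(\eta)(\Lambda g)_{\xi\eta}\bigl(J_\eta g_\xi+J_\xi g_\eta-J_{\xi\eta}w\bigr).
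\end{align*}
If $\kappa_K\leq2$, then the sum in \eqref{eq:lateral} is $\gtrsim h_K^3\abs{q}_K^2$.
\end{lemma}

\begin{proof}
The determinant in $J$ has constant sign, which we may take to be positive. Since $Y_{\xi\xi}=Y_{\eta\eta}=0$, we have
\[
J_\xi=\det(Y,Y_\xi,Y_{\xi\eta}),\quad J_\eta=\det(Y,Y_{\xi\eta},Y_\eta),\quad J_{\xi\eta}=-\det(Y_{\xi\eta},Y_\xi,Y_\eta)
\]
and $J_{\xi\xi}=J_{\eta\eta}=0$. Thus $J$ is bilinear, and Cramer's rule gives
\[
JY_{\xi\eta}=J_\eta Y_\xi+J_\xi Y_\eta-J_{\xi\eta}Y.
\]
The four corrections add up to $(Rq)\sum_a\varepsilon_aY(a)=(Rq)Y_{\xi\eta}$. Now \eqref{eq:lateral} follows from Lemma~\ref{lem:squares}(b) and \eqref{eq:chainpyr}.

Let $g=\sum g_{mn}L_m(\xi)L_n(\eta)$. From $\int_0^1bL_m'L_n'=m(m+1)\delta_{mn}$ we obtain
\begin{align*}
D^2\coloneqq\int\bigl(b(\xi)g_\xi^2+b(\eta)g_\eta^2\bigr)&=\sum_{m,n\geq0}\bigl(m(m+1)+n(n+1)\bigr)g_{mn}^2,\\
\int b(\xi)b(\eta)(\Lambda g)_{\xi\eta}^2&=\sum_{m,n\geq1}\frac{m(m+1)\,n(n+1)}{\max\{m,n\}^2}g_{mn}^2\leq D^2.
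\end{align*}
The last step uses that for $m\geq n\geq1$ the fraction is at most $2n(n+1)$.

Let $\theta\coloneqq\max J-\min J$ and $W^2\coloneqq\int w^2$. Then $\abs{J_\xi},\abs{J_\eta}\leq\theta$ and $\abs{J_{\xi\eta}}\leq2\theta$. By the Cauchy--Schwarz inequality and $b\leq1/4$, the modulus of the second integral in $E_J$ is at most
\[
\theta D\Bigl(\frac{D}{\sqrt2}+\frac W2\Bigr)\leq\theta\Bigl(\Bigl(\frac1{\sqrt2}+\frac18\Bigr)D^2+\frac12W^2\Bigr)\leq\frac56\,\theta\,(D^2+W^2).
\]
If $\kappa_K\leq2$, then $\theta\leq\min J$, and hence $E_J(g,w)\geq\frac16(\min J)(D^2+W^2)$. We insert this in \eqref{eq:lateral} and conclude by norm equivalence.
\end{proof}

\subsection{Stability of the reduced pair}

For $k=2$ the base edges compensate for the correction, whatever the distortion.

\begin{lemma}[14-node pyramid]\label{lem:14}
Let $k=2$. Let $K$ be a pyramid that has no wall edge, or an affine pyramid with a base vertex in $\Omega$. Then the sum of $\int_KB_e^-q\cdot\nabla q\dd x$ over all edges that are not wall edges is $\gtrsim h_K^3\abs{q}_K^2$.
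\end{lemma}

\begin{proof}
We write $q=q_0+sg$ with $q_0\in\R$ and $g\in\Q_1$. Then $\abs{q}_K^2\eqsim\int g^2$, and $(\Lambda g)_{\xi\eta}=g_{\xi\eta}$ is a constant.

Suppose that $K$ has no wall edge. We use Lemma~\ref{lem:squares}(a) for the base edges and \eqref{eq:lateral} for the lateral ones. Since $\int_0^1s^4\dd s=1/5$ and $\int_0^1s^3(1-s)\dd s=1/20$, the sum equals $H_J(g)/20$ with
\[
H_J(g)\coloneqq\int J\bigl(g^2+5b(\xi)g_\xi^2+5b(\eta)g_\eta^2\bigr)+g_{\xi\eta}\int b(\xi)b(\eta)\bigl(J_\eta g_\xi+J_\xi g_\eta-J_{\xi\eta}g\bigr).
\]
This expression is linear in $J=\sum_aJ(a)\phi_a$, and $J(a)\eqsim h_K^3$. It is invariant under simultaneous reflections of $J$ and $g$. So it suffices to show that $H_J$ is positive definite for $J=\xi\eta$. For
\[
g=g_0+g_1(\xi-\tfrac23)+g_2(\eta-\tfrac23)+g_3(\xi-\tfrac23)(\eta-\tfrac23)
\]
we compute
\begin{align*}
\int\xi\eta\,g^2&=\frac{g_0^2}{4}+\frac{g_1^2+g_2^2}{72}+\frac{g_3^2}{1296},\\
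\int\xi\eta\bigl(b(\xi)g_\xi^2+b(\eta)g_\eta^2\bigr)&=\frac{g_1^2+g_2^2}{24}+\frac{g_3^2}{216},\\
\int b(\xi)b(\eta)\bigl(\xi g_\xi+\eta g_\eta-g\bigr)&=-\frac{g_0}{36}+\frac{g_1+g_2}{54}-\frac{7g_3}{1296}.
\end{align*}
Consequently,
\[
H_{\xi\eta}(g)=\frac14\Bigl(g_0-\frac{g_3}{18}\Bigr)^2+\frac29\Bigl(g_1+\frac{g_3}{24}\Bigr)^2+\frac29\Bigl(g_2+\frac{g_3}{24}\Bigr)^2+\frac{11}{648}g_3^2,
\]
which is positive definite.

Now let $K$ be affine, so that $J$ is constant and $t_e\cdot\nabla q=\partial_eq$. For the lateral edge to the vertex $a$, formula \eqref{eq:factor} gives $B_e^-q=b(s)\phi_ag(a)t_e$. Moreover $\partial_eq=g(a)-(\xi_a-\xi)(\eta_a-\eta)g_{\xi\eta}$. Hence this edge contributes at least
\[
\frac J{20}\Bigl(\frac{g(a)^2}{4}-\frac{\abs{g(a)g_{\xi\eta}}}{36}\Bigr)\geq J\Bigl(\frac{g(a)^2}{160}-\frac{g_{\xi\eta}^2}{12960}\Bigr).
\]
The base edge in $\eta=0$ contributes
\[
\frac J{30}\int_0^1(1-\eta)g_\xi^2\dd\eta\geq\frac{Jg_{\xi\eta}^2}{1080},
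\]
and the other base edges are analogous. Thus one third of the contribution of one base edge absorbs the negative terms of all four lateral edges. The three edges at the base vertex $a$ in $\Omega$ occur in the sum. What remains of their contributions controls $g_\xi$, $g_\eta$ and $g(a)$, and hence $g$.
\end{proof}

\begin{theorem}[Reduced pyramid spaces]\label{thm:reduced}
Let $k\geq2$ and let $\tria$ satisfy \eqref{eq:shape} and Assumptions~\ref{ass:wall} and~\ref{ass:pyr}. Then the conclusions of Theorem~\ref{thm:main} hold for the reduced spaces.
\end{theorem}

\begin{proof}
It suffices to construct $B$ with \eqref{eq:coercive}. We define $B$ as in Proposition~\ref{pro:coercive}, with $B_e^-$ in place of $B_e$. By Lemma~\ref{lem:conform2} only the first estimate on pyramids has to be checked.

By Assumption~\ref{ass:wall} a pyramid has no wall edge, has its base in $\partial\Omega$, or is affine. In each case the total contribution of its base edges is nonnegative by Lemma~\ref{lem:squares}. So Lemma~\ref{lem:lateral} gives the estimate whenever $\kappa_K\leq2$ and no lateral edge is a wall edge. This covers all pyramids under (R1). In general it covers the pyramids with base in $\partial\Omega$ and the affine pyramids with apex in $\Omega$. The remaining pyramids have no wall edge, or are affine with a base vertex in $\Omega$. For $k=2$ they are covered by Lemma~\ref{lem:14}.

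Finally, let $k\geq3$ and assume (R2). We multiply $B_e^-$ by a constant $M'\geq1$ whenever $e$ is an edge of a quadrilateral face. In case (W2) we multiply the whole field on the cells at the boundary by $M'$. Every edge of a prism or hexahedron lies in a quadrilateral face. So the new field belongs to $V_h$, and on these cells it is simply multiplied by $M'$. On tetrahedra the lower bound persists by Lemma~\ref{lem:squares}(c). On pyramids the base edges have weight $M'$ and the lateral edges have weight one. Hence the bound persists on the pyramids treated with Lemma~\ref{lem:lateral}.

On a remaining pyramid let $N(q)$ be the norm of $(q_\xi,q_\eta)$ in $L^2([0,1]^3)$. By Lemma~\ref{lem:squares} and norm equivalence, the base edges contribute $\gtrsim M'h_K^3N(q)^2$. By the proof of Proposition~\ref{pro:coercive}, the uncorrected fields with weight one contribute $\gtrsim h_K^3\abs{q}_K^2$. Since $N(q)=0$ implies $Rq=0$, the corrections contribute $\lesssim h_K^3N(q)\abs{q}_K$ in modulus. Altogether
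\[
\int_KBq\cdot\nabla q\dd x\geq h_K^3\bigl(C_1\abs{q}_K^2+C_1(M'-1)N(q)^2-C_2N(q)\abs{q}_K\bigr)
\]
with positive constants $C_1,C_2$ that depend only on $k$ and $\sigma$. The choice $M'\coloneqq1+C_2^2/C_1^2$ completes the proof.
\end{proof}

\section{Anisotropic boundary layers}\label{sec:layers}

In this section we attach thin prisms and hexahedra to a shape regular mesh. Either family of pyramid spaces may be used.

\subsection{Layer meshes}

Let $\tria_0$ be a hybrid mesh with \eqref{eq:shape} of a bounded Lipschitz domain $\Omega_0$, which we call the \emph{core}. Let $\Sigma\subset\partial\Omega_0$ be a union of faces. Its \emph{rim} $\partial\Sigma$ is the intersection of $\Sigma$ with the union of the other faces in $\partial\Omega_0$. The rim is empty if $\Sigma=\partial\Omega_0$.

Let $\phi_a$ now denote the nodal functions of degree one on $\Sigma$. Given a vector $n_a$ at each vertex $a$ of $\Sigma$, we set
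\[
n\coloneqq\sum_an_a\phi_a\quad\text{and}\quad\Phi(y,z)\coloneqq y+z\,n(y)\qquad\text{for }y\in\Sigma,\ z\in[0,1].
\]
We assume that $\Phi$ is injective and that $\Phi(y,z)\notin\overline{\Omega}_0$ for $z>0$. We also assume that the interior $\Omega$ of the union of $\overline\Omega_0$ and $\Omega_L\coloneqq\Phi(\Sigma\times[0,1])$ is a Lipschitz domain.

For an \emph{arbitrary} partition $0=z_0<z_1<\dots<z_N=1$, let $\tria$ consist of $\tria_0$ and the cells $\Phi(f\times[z_{i-1},z_i])$, where $f$ runs through the faces in $\Sigma$. These are prisms and hexahedra with maps of degree one. On each face $f$, of diameter $h_f$, we use reference coordinates $(y_1,y_2)\in\hat f$.

\begin{assumption}\label{ass:layer}
Each face $f\subset\Sigma$ satisfies the following conditions.
\begin{itemize}
\item[(L1)] For some $0<\epsilon_f\leq h_f$ the matrix $(h_f^{-1}\partial_{y_1}\Phi,\,h_f^{-1}\partial_{y_2}\Phi,\,\epsilon_f^{-1}n)$ and its inverse are bounded by $\sigma$ on $\hat f\times[0,1]$.
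\item[(L2)] If $f$ meets the rim, then it has a vertex outside the rim, and the unit vectors $n_a/\abs{n_a}$ at its vertices differ by at most $\delta$.
\end{itemize}
\end{assumption}

The number $\epsilon_f$ is the total thickness of the layers over $f$. There is no lower bound on $\epsilon_f/h_f$ or on $z_i-z_{i-1}$. For layers that cover the whole boundary (L2) is void.

\subsection{Uniform stability}

We control the pressure in the layers by velocities in the direction of $n$. The final step is Verf\"urth's argument \cite{Ver84}, applied in the variable $z$ alone. A different generalization of this argument is used in \cite{BW20}.

\begin{theorem}[Boundary layers]\label{thm:layers}
Let $k\geq2$. There is a $\delta>0$, depending only on $k$ and $\sigma$, such that Assumption~\ref{ass:layer} implies
\[
\beta(\tria)\gtrsim\beta(\tria_0).
\]
The hidden constant is independent of $N$, of the points $z_i$ and of the thicknesses $\epsilon_f$.
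\end{theorem}

\begin{proof}
We may assume $\beta(\tria_0)>0$. Take a discrete pressure on $\tria$ with mean zero on $\Omega$, and add a constant to obtain a function $q$ with mean zero on $\Omega_0$. This does not decrease the $L^2$-norm and does not change
\[
\gamma\coloneqq\sup_{v\in V_h\setminus\{0\}}\frac{\skp{\dive v}{q}}{\norm{\nabla v}}.
\]
Discrete velocities on $\tria_0$ extend by zero to elements of $V_h$. Hence
\begin{equation}\label{eq:core}
\beta(\tria_0)\norm{q}_{L^2(\Omega_0)}\leq\gamma.
\end{equation}
It remains to bound $q$ on $\Omega_L$.

\emph{Step 1 (Weighted norms).} Let $\chi_a\coloneqq0$ for vertices on the rim and $\chi_a\coloneqq1$ otherwise. On $\Sigma$ we define
\[
\tilde n\coloneqq\sum_a\chi_an_a\phi_a,\qquad\mu\coloneqq\frac{\sum_a\chi_a\abs{n_a}\phi_a}{\sum_a\abs{n_a}\phi_a},\qquad\tau\coloneqq\tilde n-\mu n.
\]
On faces that do not meet the rim, $\mu=1$ and $\tau=0$. On any other face $f$ let $\nu$ be one of the vectors $n_a/\abs{n_a}$. Since $\sum_a(\chi_a-\mu)\abs{n_a}\phi_a=0$, we have
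\[
\tau=\sum_a(\chi_a-\mu)\abs{n_a}\phi_a\Bigl(\frac{n_a}{\abs{n_a}}-\nu\Bigr).
\]
By (L1) we have $\abs{n_a}\eqsim\epsilon_f$ at the vertices of $f$. Thus on every face
\begin{equation}\label{eq:tau}
\abs{\tilde n}+\abs{\nabla_y\tilde n}\lesssim\epsilon_f\quad\text{and}\quad\abs{\tau}+\abs{\nabla_y\tau}\lesssim\delta\epsilon_f,
\end{equation}
where $\nabla_y$ is the gradient on $\hat f$. Moreover, $\phi_a\lesssim\mu\leq1$ on $f$ for a vertex $a$ of $f$ outside the rim.

In this proof $J$ denotes $\abs{\det D\Phi}$ on $\hat f\times[0,1]$. By (L1) we have $J\eqsim h_f^2\epsilon_f$. Since $J$ is a polynomial of degree at most two in $z$, also $\abs{\partial_zJ}\lesssim h_f^2\epsilon_f$. Let $U$ be the space of continuous functions on $\Sigma$ that have degree $k-1$ on each face. For $u,w\in U$ we set
\[
m_z(u,w)\coloneqq\sum_f\int_{\hat f}\mu\,J(\cdot,z)\,uw\dd y\quad\text{and}\quad\norm{u}_U^2\coloneqq m_0(u,u).
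\]
Norm equivalence on $\hat f$ shows, uniformly in $z$,
\begin{equation}\label{eq:mass}
m_z(u,u)\eqsim\norm{u}_U^2\eqsim\sum_fh_f^2\epsilon_f\norm{u}_{L^2(\hat f)}^2,\qquad\abs{\partial_zm_z(u,w)}\lesssim\norm{u}_U\norm{w}_U.
\end{equation}
Let $\norm\cdot_*$ be the norm of $L^2(0,1;U)$, and let a prime denote the derivative in $z$. On $\Omega_L$ we regard $q$ as a continuous function $[0,1]\to U$ that is a piecewise polynomial of degree $k-1$. Then $\norm{q}_*\eqsim\norm{q}_{L^2(\Omega_L)}$. For $W\in H^1(0,1;U)$ we define
\[
\mathcal A(W)\coloneqq\sum_f\int_0^1\!\int_{\hat f}\mu\,\partial_z(JW)\,q\dd y\dd z.
\]
If $W$ vanishes at all points $z_i$, then integration by parts gives
\begin{equation}\label{eq:parts}
\mathcal A(W)=-\int_0^1m_z(W,q')\dd z.
\end{equation}

\emph{Step 2 (Test velocities).} Let $W\colon[0,1]\to U$ be a continuous piecewise polynomial of degree $k$ with $W(1)=0$. We claim that
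\begin{equation}\label{eq:test}
\abs{\mathcal A(W)}\lesssim\Gamma\,\norm{W'}_*\qquad\text{with }\Gamma\coloneqq\gamma+\norm{q}_{L^2(\Omega_0)}+\delta\norm{q}_*.
\end{equation}
Set $v\coloneqq W\tilde n$ on $\Omega_L$. This field has degree $k$ on each cell, and it vanishes at $z=1$ and over the rim. On the faces of $\tria_0$ we prescribe the values of $v$ at the Lagrange nodes in $\Sigma$ and zero at all other Lagrange nodes. We extend these data into the cells of $\tria_0$ by a fixed linear right inverse of the trace on each reference cell. The result belongs to $V_h$. By scaling, $\epsilon_f\leq h_f$ and \eqref{eq:mass},
\[
\norm{\nabla v}_{L^2(\Omega_0)}^2\lesssim\sum_fh_f\epsilon_f^2\norm{W(0)}_{L^2(\hat f)}^2\lesssim\norm{W(0)}_U^2\leq\norm{W'}_*^2.
\]
Over a face $f$, condition (L1) gives $\abs{\nabla w}\lesssim h_f^{-1}\abs{\nabla_yw}+\epsilon_f^{-1}\abs{\partial_zw}$ for any function $w$. We combine this with \eqref{eq:tau}, an inverse estimate on $\hat f$ and $\norm{W}_*\leq\norm{W'}_*$. With derivatives taken cellwise, this yields
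\[
\norm{\nabla v}_{L^2(\Omega_L)}\lesssim\norm{W'}_*\quad\text{and}\quad\norm{\nabla(W\tau)}_{L^2(\Omega_L)}\lesssim\delta\norm{W'}_*.
\]
Since $n=\partial_z\Phi$, the Piola identity gives $\dive(\mu Wn)=J^{-1}\mu\,\partial_z(JW)$. Therefore
\[
\mathcal A(W)=\skp{\dive v}{q}-\int_{\Omega_0}q\dive v\dd x-\int_{\Omega_L}q\dive(W\tau)\dd x,
\]
and \eqref{eq:test} follows.

\emph{Step 3 (Derivative across the layers).} On $(z_{i-1},z_i)$ let $\ell\coloneqq z_i-z_{i-1}$ and $W\coloneqq(z-z_{i-1})(z_i-z)q'$. This function is admissible in \eqref{eq:test}. By \eqref{eq:parts}, \eqref{eq:mass} and norm equivalence for polynomials on an interval, we have
\[
-\mathcal A(W)\gtrsim\norm{\ell q'}_*^2\quad\text{and}\quad\norm{W'}_*\lesssim\norm{\ell q'}_*.
\]
The constants do not depend on $U$, as one sees by expanding in an orthonormal basis of $U$. Hence
\begin{equation}\label{eq:dz}
\norm{\ell q'}_*\lesssim\Gamma.
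\end{equation}

\emph{Step 4 (Conclusion).} We define $W^*(z)\in U$ by
\[
m_z(W^*(z),u)=-\int_z^1m_0(q(t),u)\dd t\qquad\text{for all }u\in U.
\]
Then $W^*(1)=0$ and $\norm{W^*(z)}_U\lesssim\norm{q}_*$. Differentiation in $z$ gives
\[
m_z\bigl((W^*)'(z),u\bigr)+(\partial_zm_z)(W^*(z),u)=m_0(q(z),u).
\]
By \eqref{eq:mass} this implies $\norm{(W^*)'}_*\lesssim\norm{q}_*$. Choosing $u=q(z)$ and integrating shows $\mathcal A(W^*)=\norm{q}_*^2$.

Let $W$ be the piecewise linear interpolant of $W^*$ at the points $z_i$. On any partition it satisfies
\[
\norm{W'}_*+\norm{\ell^{-1}(W^*-W)}_*\lesssim\norm{(W^*)'}_*\lesssim\norm{q}_*.
\]
We apply \eqref{eq:test} to $W$ and \eqref{eq:parts} to $W^*-W$. With \eqref{eq:dz} we obtain
\[
\norm{q}_*^2=\mathcal A(W)+\mathcal A(W^*-W)\lesssim\bigl(\Gamma+\norm{\ell q'}_*\bigr)\norm{q}_*\lesssim\Gamma\norm{q}_*.
\]
For small $\delta$ the term $\delta\norm{q}_*$ in $\Gamma$ can be absorbed, and so $\norm{q}_*\lesssim\gamma+\norm{q}_{L^2(\Omega_0)}$. By \eqref{eq:core} and $\beta(\tria_0)\leq\sqrt3$ we arrive at $\beta(\tria_0)\norm{q}\lesssim\gamma$.
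\end{proof}

Combining the three theorems gives the result for the meshes described at the start of the paper.

\begin{corollary}[Hybrid meshes with boundary layers]
Let $k\geq2$. Suppose that the core $\tria_0$ satisfies \eqref{eq:shape} and Assumption~\ref{ass:wall}, and also Assumption~\ref{ass:pyr} if the reduced pyramid spaces are used. Suppose that the layers satisfy Assumption~\ref{ass:layer} with $\delta$ from Theorem~\ref{thm:layers}. Then $\beta(\tria)\geq C\beta(\Omega_0)$, where $C>0$ depends only on $k$ and $\sigma$.
\end{corollary}

\begin{remark}[Edge patches]
If $\Sigma$ is flat and $n$ is constant, the layers are a three-dimensional analogue of a single edge patch in \cite{BW20}. The vertex outside the rim in (L2) corresponds to the subdivision of the thin cells required there. For such patches Theorem~\ref{thm:layers} gives a lower bound that is independent of the number of refinements, in 3D and for every order.
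\end{remark}

\end{document}
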